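\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4wide,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\HP}{\mathbb{H}{\rm P}}
\newcommand{\CP}{\mathbb{C}{\rm P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\SP}{SP}

\begin{document}

\title{Bundles with prescribed characteristic classes via homotopy exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact connected Lie group. On a complex of dimension $n$, suitable multiples of arbitrary cohomology classes are the characteristic classes of a $G$-bundle. We show that, for a class of degree $2d\geq 4$, the power of an odd prime $p$ which this requires is $p^{d\log_p n+O(1)}$, and we obtain logarithmic bounds at the prime $2$ as well. Thus the rate of growth predicted by Feder and Gitler for quaternionic line bundles over $\HP^n$ has an analogue for all groups and all complexes.
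\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group. We fix integral classes $y_1,\ldots,y_r$, with $|y_i|=2d_i$, such that $H^*(BG;\Q)=\Q[y_1,\ldots,y_r]$. Given a complex $X$, one would like to know which classes in $H^{2d_i}(X;\Z)$ occur as the characteristic classes $y_i(\xi)$ of a principal $G$-bundle $\xi$ over $X$.

For $G=S^1$ every class is a first Chern class. Already for $G=S^3$ the obstructions involve unknown homotopy groups. These groups are finite, however, so the obstructions disappear if the classes are divisible enough. We will write $\mathbf{M}_n$ for the set of $r$-tuples of positive integers $(N_1,\ldots,N_r)$ with the following property:
\begin{quote}
for every complex $X$ of dimension $\leq n$ and all $x_i\in H^{2d_i}(X;\Z)$, there is a principal $G$-bundle $\xi$ over $X$ with $y_i(\xi)=N_ix_i$ for all $i$.
\end{quote}
We denote the $p$-adic valuation by $\nu_p$. Obstruction theory, applied one skeleton at a time, produces elements of $\mathbf{M}_n$ for which $\nu_p(N_i)$ grows linearly with $n$. For the analogous problem about arbitrary connective spectra, linear growth is best possible \cite{Ma}.

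There is reason to expect more in our situation. A quaternionic line bundle over $\HP^n$ is the same as a self map of $\HP^n$, and $c_2$ corresponds to the degree. Feder and Gitler \cite{FG} found the conditions which $K$-theory imposes on the degree and conjectured that they are sufficient. Granja \cite{Gr} computed the least $e=e(p,n)$ such that all multiples of $p^e$ satisfy these conditions at $p$. It is $2\log_p n+O(1)$. Using the unstable Adams spectral sequence, he constructed maps of all degrees divisible by $p^{f(p,n)}$, for a function $f$ which grows linearly in $n$, and so proved the conjecture for $n\leq 5$. Logarithmic estimates for the degrees of \emph{stable} maps $\CP^n\to S^2$ and $\HP^n\to S^4$ had been found earlier by \=Oshima \cite{O1,O2}.

Our main result is that logarithmic growth is a general phenomenon.

\begin{thm}\label{main}
There is a constant $C$, depending only on $G$ and the $y_i$, such that the following hold for all $n\geq C$.
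\begin{enumerate}[(a)]
\item If $(N_1,\ldots,N_r)\in\mathbf{M}_n$ and $d_i\geq2$, then
\[\nu_p(N_i)\geq d_i\log_p n-C\]
for every prime $p$. Moreover $N_i$ is divisible by all primes between $C$ and $n/C$.
\item We have $(N_1,\ldots,N_r)\in\mathbf{M}_n$ provided that, for each $i$,
\[\nu_p(N_i)\geq d_i\log_p n+C\quad\text{for all odd primes }p\leq n\]
and $\nu_2(N_i)\geq(\lceil 3d_i/2\rceil+1)\log_2n+C$.
\end{enumerate}
\end{thm}

At odd primes the two bounds differ by a constant independent of $p$ and $n$. This includes the primes which divide the order of the Weyl group and those at which $G$ has torsion. At the prime $2$ we obtain the order of growth, but not the leading coefficient. By Chebyshev's estimates, the smallest multiples which work are of size $e^{\Theta(n)}$ when $d_i\geq 2$.

The proof of (b) is carried out one prime at a time (Theorem \ref{local}). For $G=S^3$ and $p$ odd it shows that, on \emph{any} complex of dimension $4n$, a class divisible by $p^{e(p,n)+C}$ is $p$-locally the second Chern class of a quaternionic line bundle, where $C$ is an absolute constant. Up to this constant, no complex is worse than $\HP^n$. Taking $X$ to be the $n$-skeleton of $BG$, we see that it has an unstable Adams operation $\psi^l$ for every multiple $l$ of an integer of size $e^{O(n)}$. On $BG$ itself, a nonzero $l$ must be prime to the order of the Weyl group \cite{Is}.

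The main difficulty is that $BG$ is not an $H$-space, so that the obstructions lie in twisted cohomology theories. We avoid it by factoring classifying maps through a loop space. Let $u_i$ denote the fundamental class of $\Omega S^{2d_i+1}$.

\begin{thm}\label{james}
There is an integer $c$ such that, for every prime $p$, there is a map
\[\Omega S^{2d_1+1}\times\cdots\times\Omega S^{2d_r+1}\longrightarrow BG_{(p)}\]
which pulls back $y_i$ to $p^cu_i$ for all $i$.
\end{thm}

There are infinitely many obstructions to the existence of this map, and the point is that a single factor $p^c$ removes all of them. The James--Hopf invariants divide them into blocks, and the contributions of the blocks to $c$ form a convergent geometric series.

As an application we estimate the multiples in Thom's realization theorem \cite{Th}. Let $T(m,n)$ be the least positive integer $T$ such that, for every closed oriented smooth $n$-manifold $M$ and every $z\in H_{n-m}(M;\Z)$, the class $Tz$ is represented by an embedded oriented submanifold. If the codimension is not fixed, the multiple must grow factorially, even if singular manifolds are allowed \cite{Ro}.

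\begin{cor}\label{thom}
For each fixed $m\geq3$ we have $\log T(m,n)=\Theta(n)$.
\end{cor}

In section \ref{seclocal} we localize the problem and prove Theorem \ref{main}(a). Section \ref{secexp} collects what we need about exponents. In section \ref{secmaps} we realize cohomology classes by maps to $\Omega S^{2k+1}$, and in section \ref{secbundles} we prove Theorem \ref{james} and deduce the remaining results.

\subsection{Attributions}
The use of eigenvalues of power maps in section \ref{secmaps} is modelled on the splittings of Cooke and Smith \cite{CS}. Killing obstructions to extension by means of an $H$-space exponent is a device used by Gray and Theriault \cite{GT}. The existence of homotopy exponents for finite $H$-spaces is due to Long \cite{Lo}, and Proposition \ref{lie} is a form of this result.

\section{The local version of the problem}\label{seclocal}

All complexes will be connected and pointed. Put $K=\prod_i K(\Z,2d_i)$ and $d=\sum_i d_i$, and let $F$ be the homotopy fiber of $(y_1,\ldots,y_r)\colon BG\to K$. It is connected and its homotopy groups are finite and abelian. Our problem is to lift maps $X\to K$ to $BG$.

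\begin{lemma}\label{fracture}
Let $Y\to Y'$ be a rational equivalence between simply connected spaces of finite type. A map $X\to Y'$ lifts to $Y$ if and only if, for every prime $p$, the composite $X\to Y'_{(p)}$ lifts to $Y_{(p)}$.
\end{lemma}
\begin{proof}
The fiber of $Y\to Y'$ is nilpotent with finite homotopy groups, so it is the product of its localizations \cite{HMR}. Hence $Y$ is the homotopy fiber product over $Y'$ of the spaces $Y_{(p)}\times_{Y'_{(p)}}Y'$.
\end{proof}

The necessary conditions can all be seen on complex projective space.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Write $\delta=d_i\geq2$ and choose a faithful representation $\rho\colon G\to U(s)$. Consider the homomorphism $H^*(BG;\Q)\to\Q[t]$ sending $y_i$ to $t^\delta$ and the other generators to $0$. It sends the total Chern class of $\rho$ to $\prod_{w=1}^s(1+\mu_wt)$, where the $\mu_w$ are algebraic numbers of degree at most $s$. They are not all zero, since $H^*(BG;\Q)$ is a finite module over $H^*(BU(s);\Q)$ \cite{Ve}. Say $\mu_1\neq0$. Extend $\nu_p$ to the algebraic numbers. Then $\nu_p(\mu_1)\in\frac1{s!}\Z$, and $\nu_p(\mu_1)=0$ for almost all $p$.

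Let $m=\lfloor n/2\rfloor$, let $t$ generate $H^2(\CP^m;\Z)$, and let $A$ be either $N_i$ or $pN_i$. There is a $G$-bundle over $\CP^m$ with $y_i=At^\delta$ on which the other generators vanish. The associated vector bundle has Chern character $\sum_we^{\lambda_wt}$, where $\lambda_w=A^{1/\delta}\mu_w$. This must be an integral polynomial in $e^t-1$, which gives Schwarzenberger's conditions \cite{Sc}: $\sum_w\binom{\lambda_w}{h}\in\Z$ for $h\leq m$. Hence
\begin{equation}\label{schw}
\sum_w g(\lambda_w)\in\Z\quad\text{for every integer valued polynomial $g$ of degree}\leq m.
\end{equation}

Let $L=\delta\cdot s!$ and $v=\nu_p(\lambda_1)\in\frac1L\Z$. The two choices of $A$ give values of $v$ which differ by $1/\delta$, so we can arrange that $v\notin\Z$. Put $b=\max(0,\lceil v\rceil)$. For $0<h<p^b$ we have $\nu_p(h)<v$, so $\nu_p(\lambda_1-h)=\nu_p(h)$. Therefore
\[\nu_p\binom{\lambda_1}{p^b}=v-b\leq-\frac1L,\]
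and the polynomial $g(z)=\binom{z}{p^b}^{Ls}$ satisfies $\nu_p(g(\lambda_1))\leq-s$.

Suppose that $Ls^2p^b\leq m$. By \eqref{schw}, the first $s$ power sums of the numbers $g(\lambda_w)$ are integers. Newton's identities then show that $s!\,g(\lambda_1)$ is an algebraic integer. This is impossible because $\nu_p(s!)<s$. We conclude that
\begin{equation}\label{lower}
p^b>m/(Ls^2).
\end{equation}
Since $b\leq\nu_p(N_i)/\delta+|\nu_p(\mu_1)|+2$, the first assertion follows. If $p\nmid N_i$ and $\nu_p(\mu_1)=0$, then $v=1/\delta$ and $b=1$, so \eqref{lower} also gives the second.
\end{proof}

\section{Exponents for spheres and Lie groups}\label{secexp}

Fix a prime $p$. For $j\geq2$, we say that a pointed space $Z$ has \emph{exponent $(j,e)$} if the $p^e$-th power map of $\Omega^jZ$ is null homotopic. In that case $p^e$ annihilates $[A,\Omega^jZ]$ for every $A$, and the Postnikov sections of $Z$ also have exponent $(j,e)$. We write $[b]$ for a pointed self map of a sphere of degree $b$, and $E^2$ for the double suspension.

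\begin{thm}[Cohen--Moore--Neisendorfer, James, Richter, Selick]\label{cmn}
Let $i\geq1$ and localize at $p$.
\begin{enumerate}[(a)]
\item If $p$ is odd, there is a map $\pi\colon\Omega^2S^{2i+1}\to S^{2i-1}$ such that $E^2\circ\pi$ is the $p$-th power map.
\item If $p=2$, the fourth power map of $\Omega^3S^{2i+1}$ factors through $\Omega E^2\colon\Omega S^{2i-1}\to\Omega^3S^{2i+1}$. When $i$ is even, so does the squaring map.
\end{enumerate}
\end{thm}

For (a) see \cite{S1,CMN,N1}. The first part of (b) is the space level form of James's theorem \cite{Ja}, for which see \cite{Co,N2}. The second part is proved in \cite{Ri} and refines \cite{S2}. Define
\[\epsilon(p,k)=\begin{cases}k&\text{if $p$ is odd,}\\ \lceil3k/2\rceil+1&\text{if }p=2.\end{cases}\]

\begin{lemma}\label{degree}
The sphere $S=S^{2k+1}_{(p)}$ has exponent $(2k+2,\epsilon(p,k))$, and the map $\Omega^{2k+2}[p^{\epsilon(p,k)}]$ is null homotopic.
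\end{lemma}
\begin{proof}
We have $\Omega^2S^1\simeq *$. By Theorem \ref{cmn} and induction on $k$, the sphere $S$ has exponent $(2k+2,k)$ if $p$ is odd and $(2k+2,\lceil3k/2\rceil)$ if $p=2$. For odd $p$ it is an $H$-space \cite{Ad}, so $\Omega^j[b]$ is the $b$-th power map and we are done.

Let $p=2$. The map $(x,y)\mapsto2\langle x,y\rangle x-y$ on an odd sphere has bidegree $(2,-1)$, so there is a map $\mu\colon S\times S\to S$ of bidegree $(2,1)$. The loop map $\Omega^j\mu$ is the product of its restrictions to the two factors. Since $[2+b]\simeq\mu\circ(1,[b])$, induction on $b$ gives
\begin{equation}\label{even}
\Omega^j[2b]=b\cdot\Omega^j[2]\quad\text{in the group }[\Omega^jS,\Omega^jS],\qquad j\geq1.
\end{equation}
Now take $j=2k+2$ and $b=2^{\lceil3k/2\rceil}$.
\end{proof}

\begin{prop}\label{lie}
There are integers $j\geq3$, $e$, $l$ and $p_0$ with the following properties.
\begin{enumerate}[(a)]
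\item For every prime $p$, the space $F_{(p)}$ has exponent $(j,e)$ and $p^e$ annihilates all its homotopy groups.
\item For $p\geq p_0$, the group $\pi_iF_{(p)}$ is zero when $i\leq2p$, and it is nonzero for at most $l$ values of $i\leq2dp$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $j=2\max_id_i+1$, so that $\Omega^jF\simeq\Omega^{j-1}G$. Put $M=\prod_iS^{2d_i-1}$. Choose maps $S^{2d_i-1}\to G$ giving a basis of $\pi_*G\otimes\Q$, let $h\colon M\to G$ be their product, and let $z_i\in H^*(G;\Q)$ be the dual basis of primitive classes. By Serre's theorem \cite{Se} there are an integer $N>0$ and a map $g\colon G\to M$ which pulls back the $i$-th fundamental class to $Nz_i$.

The map $hg$ and the $N$-th power map both multiply each $z_i$ by $N$, so they have the same rationalization. Their quotient in the finitely generated nilpotent group $[G,G]$ therefore has finite order, say $t$ \cite{HMR}. After looping we get
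\[tN\cdot\mathrm{id}=t\cdot\Omega^{j-1}(hg)\quad\text{in }[\Omega^{j-1}G,\Omega^{j-1}G].\]
By Lemma \ref{degree}, $F_{(p)}$ has exponent $(j,e)$ for some $e$ independent of $p$. We enlarge $e$ to take care of the finite groups $\pi_iF$ with $i<j$. This proves (a).

For large $p$, the group $\pi_iF_{(p)}$ is zero if $i<j$ and is a summand of $\pi_{i-1}M_{(p)}$ if $i\geq j$. An odd sphere has no $p$-torsion in its homotopy below degree $2p$. In stems less than $2p(p-1)-2$, it has $p$-torsion only in stems congruent to $-1$ or $-2$ modulo $2p-2$ \cite[Theorem 13.4]{T2}. This gives (b) with $l=2r(2d+1)$.
\end{proof}

\section{Construction of maps to $\Omega S^{2k+1}$}\label{secmaps}

In this section $k\geq1$, $S=S^{2k+1}_{(p)}$, $j=2k+2$ and $\epsilon=\epsilon(p,k)$. We will show that each composition with $[p^\epsilon]$ multiplies by $p$ the range of dimensions in which a map to $\Omega S$ can be defined. Let $a$ be a primitive root modulo $p$, with $a=1$ if $p=2$.

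\begin{lemma}\label{weights}
Let $Z$ be an $(m-1)$-connected space, $m\geq2$, whose homotopy groups are finite $p$-groups. Suppose that $\alpha\colon Z\to Z$ induces multiplication by $a$ on $\pi_*Z$. Then every eigenvalue of $\alpha^*$ on $\widetilde H^n(Z;\F_p)$ has the form $a^v$ with $1\leq v\leq n/m$.
\end{lemma}
\begin{proof}
For a finite abelian $p$-group $A$, the algebra $H^*(K(A,i);\F_p)$ is generated by the values of stable operations on the fundamental class \cite{Ca}. These have degree at least $i$, and multiplication by $a$ acts on them as the scalar $a$. This proves the lemma for $K(A,i)$ when $i\geq m$. The general case follows from the Serre spectral sequences of the Postnikov tower.
\end{proof}

\begin{prop}\label{range}
Let $m\geq j+2$ and $R=j+p(m-j)$. If all the cells of $B$ other than the base point have dimension between $m$ and $R$, then $[p^\epsilon]\circ g$ is null homotopic for every $g\colon B\to S$.
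\end{prop}
\begin{proof}
Let $W$ be the $(m-1)$-connected cover of $S$, let $S'$ be the $R$-th Postnikov section of $S$, and let $\iota\colon W\to S'$ be the canonical map. The map $g$ lifts to $W$ and $[B,S]=[B,S']$. So it is enough to show that $[p^\epsilon]\circ\iota$ is null. Let $D$ be the cofiber of the evaluation map $\Sigma^j\Omega^jW\to W$. By Lemma \ref{degree}, $[p^\epsilon]\circ\iota$ extends to a map $D\to S'$.

The map $[a]$ induces compatible self maps of $W$, of its loop spaces and of $D$. We denote them all by $\alpha$. We claim that
\begin{equation}\label{claim}
\text{for $n\leq R$, the eigenvalues of $\alpha^*$ on $\widetilde H^n(D;\F_p)$ are among the $a^v$ with $2\leq v\leq p-1$.}
\end{equation}
Indeed, $D$ has a filtration whose quotients are the cofibers of the maps $\Sigma^i\Omega^iW\to\Sigma^{i-1}\Omega^{i-1}W$ for $1\leq i\leq j$. The bar construction on $\Omega^iW$ gives the $i$-th cofiber a natural filtration with quotients $\Sigma^{i-1+w}(\Omega^iW)^{\wedge w}$ for $w\geq2$. By Lemma \ref{weights}, an eigenvalue in degree $n$ on such a quotient is $a^v$ with
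\[2\leq w\leq v\leq\frac{n-i+1-w}{m-i}.\]
If $n\leq R$, the numerator is less than $(j-i)+p(m-j)\leq p(m-i)$. So $v<p$, as claimed.

The space $D$ is $(m-1)$-connected, and $\pi_nS$ is a finite $p$-group for $n\geq m$. If $p=2$, then \eqref{claim} says that $\widetilde H^n(D;\F_2)=0$ for $n\leq R$. Hence every map $D\to S'$ is null and the proof is complete.

Suppose that $p$ is odd, so that $S'$ is an $H$-space. For a map $h$ from $D$ or $W$ to $S'$, define
\[T_vh=(h\circ\alpha)\cdot([-a^v]\circ h),\qquad T=T_2T_3\cdots T_{p-1}.\]
These operations commute with restriction along $W\to D$. They are also defined for maps to the connected covers of $S'$. A map $h$ from $D$ to the $(n-1)$-connected cover determines a class in $H^n(D;\pi_nS')$, and $T_v$ acts on this class by $\alpha^*-a^v$. By \eqref{claim}, a power of $T$ annihilates the class, so the resulting map lifts to the $n$-connected cover. Since the $R$-connected cover of $S'$ is contractible, a sufficiently high power of $T$ takes any map $D\to S'$ to a null map.

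On the other hand, $T_v([b]\circ\iota)\simeq[(a-a^v)b]\circ\iota$, and $a-a^v$ is prime to $p$ for $2\leq v\leq p-1$. It follows that $[up^\epsilon]\circ\iota$ is null for some integer $u$ prime to $p$. As $[u]$ is an equivalence, $[p^\epsilon]\circ\iota$ is null.
\end{proof}

For $n\geq 2$, define
\begin{equation}\label{defs}
s(p,k,n)=\begin{cases}k\lceil\log_pn\rceil&\text{if $p$ is odd,}\\ \epsilon(2,k)\lceil\log_2n\rceil+4&\text{if }p=2.\end{cases}
\end{equation}

\begin{prop}\label{loops}
If $\dim X\leq n$ and $x\in H^{2k}(X;\Z_{(p)})$, there is a map $X\to\Omega S^{2k+1}_{(p)}$ which pulls back the fundamental class to $p^{s(p,k,n)}x$.
\end{prop}
\begin{proof}
We construct the adjoint $\Sigma X\to S$. The suspension of $x$ is induced by a map $\Sigma X^{(2k+1)}\to S$. The obstructions to extending it over $\Sigma X^{(j+1)}$ have coefficients in $\pi_{2k+2}S$ and $\pi_{2k+3}S$. These groups vanish for odd $p$. For $p=2$ they have order $2$, and by \eqref{even} each obstruction is killed by composition with $[4]$. So $x$, or $16x$ if $p=2$, is realized on the skeleton of dimension $n_0=j+1$.

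Suppose that we have $f\colon\Sigma X^{(n_h)}\to S$, and put $n_{h+1}=j+p(n_h+1-j)$. There is a cofiber sequence
\[X^{(n_{h+1})}/X^{(n_h)}\xrightarrow{\ \partial\ }\Sigma X^{(n_h)}\longrightarrow\Sigma X^{(n_{h+1})}.\]
Proposition \ref{range}, with $m=n_h+1$, shows that $[p^\epsilon]\circ f\circ\partial$ is null. Hence $[p^\epsilon]\circ f$ extends over $\Sigma X^{(n_{h+1})}$. A class of degree $2k$ is determined by its restriction to $X^{(n_h)}$, so the extension realizes $p^\epsilon$ times the previous multiple of $x$. Since $n_h-j\geq p^h$, we reach all of $X$ after $\lceil\log_pn\rceil$ steps.
\end{proof}

\section{Construction of bundles}\label{secbundles}

We write $\Gamma(B;\E)$ for the space of sections of a fibration $\E\to B$. Given $H\colon B\to B'$, let $H_*\E\to B'$ be the fibration whose fiber over $b'$ is the space of sections of $\E$ over the homotopy fiber of $H$ at $b'$. The functor $H_*$ is the homotopy right adjoint of $H^*$. In particular, there is an evaluation map $H^*H_*\E\to\E$.

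We call a fibration over a simply connected base \emph{$p$-finite} if its fiber is connected and has finitely many nonzero homotopy groups, all of them finite $p$-groups. Such a fibration is nilpotent, so it is a finite composite of principal fibrations with fibers $K(\Z/p,i)$ \cite{HMR}. Induction on this tower gives two facts. First, pulling back along a mod $p$ homology equivalence induces an equivalence of section spaces. Second, over a finite complex, each component of the space of sections has homotopy groups which are finite $p$-groups, and it has none above the top homotopy group of the fiber.

In the next two lemmas, $Q$ is a complex with one vertex and no $1$-cells, and $\phi\colon Q\to Q$ is a cellular map which is divisible by $p$ on cellular chains of positive dimension.

\begin{lemma}\label{cells}
Let $\E\to Q$ be a fibration with pointed fiber $Z$. Suppose there are at most $l$ integers $i>0$ such that $Q$ has an $i$-cell and $\pi_{i-1}Z\neq0$, and that for these $i$ the group $\pi_{i-1}Z$ is abelian and annihilated by $p^e$. Then $(\phi^{el})^*\E$ has a section.
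\end{lemma}
\begin{proof}
The obstruction to extending a section from the $(i-1)$-skeleton to the $i$-skeleton is a cellular cochain with coefficients in $\pi_{i-1}Z$. It is natural for cellular maps, so it vanishes after pulling back along $\phi^e$. We need to do this at most $l$ times.
\end{proof}

\begin{lemma}\label{good}
Suppose that $Q$ has cells in at most $l$ positive dimensions. Let $\E\to Q$ be a fibration with a section $\sigma$, and assume that the fiber, based at $\sigma$, has exponent $(j,e)$. Then $\Gamma(Q;(\phi^{el})^*\E)$, based at the pullback of $\sigma$, has exponent $(j,e)$.
\end{lemma}
\begin{proof}
For $b\in Q$ let $Z_b=\Omega^j(\E_b,\sigma(b))$. Consider the fibration over $Q$ whose fiber at $b$ is the space of pointed null homotopies of the $p^e$-th power map of $Z_b$. This space is nonempty, so it is equivalent to $\Omega\Map_*(Z_b,Z_b)$. Its homotopy groups $[\Sigma^{i+1}Z_b,Z_b]$ are abelian and annihilated by $p^e$. By Lemma \ref{cells}, the fibration has a section after pulling back along $\phi^{el}$. This section is a fiberwise null homotopy of the power map, and it induces a null homotopy of the power map of $\Omega^j\Gamma(Q;(\phi^{el})^*\E)$.
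\end{proof}

The following variant will give us a constant which does not depend on $p$.

\begin{lemma}\label{symmetric}
Let $Y=\prod_i\SP^{p-1}(S^{2d_i})$ be a product of symmetric powers, and let $\phi\colon Y\to Y$ be induced by $[p]$ on each sphere. Let $\E\to Y$ be a $p$-finite fibration with a section, whose fiber has exponent $(j,e)$. Then $\Gamma(Y;(\phi^e)^*\E)$, based at the pullback of the section, has exponent $(j,e)$.
\end{lemma}
\begin{proof}
We first prove the same statement for any product $M$ of simply connected spheres, with $\phi=[p]\times\cdots\times[p]$. Write $M=M'\times S^m$. Pull back along $\phi^e\times1$ and then push forward along the projection to $S^m$. By induction on the number of factors, the resulting fibration over $S^m$ has a fiber of exponent $(j,e)$. Now apply Lemma \ref{good} with $Q=S^m$ and $l=1$.

Take $M=\prod_i(S^{2d_i})^{p-1}$. Then $Y=M/\Pi$, where $\Pi$ is a product of symmetric groups and has order prime to $p$. The map $M_{h\Pi}\to Y$ is a mod $p$ homology equivalence. Writing $\Gamma_Y$ and $\Gamma_M$ for the spaces of sections of $(\phi^e)^*\E$ over $Y$ and $M$, we get $\Gamma_Y\simeq(\Gamma_M)^{h\Pi}$.

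For any pointed complex $A$, the double loop space $V=\Map_*(A,\Omega^j\Gamma_M)$ has finitely many nonzero homotopy groups, all annihilated by $p^e$. So $H^i(\Pi;\pi_iV)=0$ for $i>0$, and the group $[A,\Omega^j\Gamma_Y]=\pi_0(V^{h\Pi})$ injects into $\pi_0V$. It is therefore annihilated by $p^e$. The case $A=\Omega^j\Gamma_Y$ gives the lemma.
\end{proof}

We now turn to the James construction $J(S^m)\simeq\Omega S^{m+1}$, with its filtration $J_w(S^m)$ by word length. Fix $j\geq2$ and a power $P>1$ of $p$ with $2P>j$. For $h\geq0$ put
\[J^h=\prod_iJ(S^{2d_iP^h}),\qquad Q^h=\prod_iJ_{P-1}(S^{2d_iP^h}).\]
Let $\phi$ denote the self map of either space induced by $[p]$ on each sphere. It multiplies a cell of word length $w$ by $p^w$. The complex $Q^h$ has cells in fewer than $dP$ positive dimensions, and these dimensions are all at least $2P^h$.

Let $H\colon J^h\to J^{h+1}$ be the product of the $P$-th James--Hopf invariants. These are natural, and $[p]^{\wedge P}$ has degree $p^P$. Hence
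\begin{equation}\label{hopf}
H\circ\phi\simeq\phi^P\circ H.
\end{equation}
The map $H$ is constant on $Q^h$, and the resulting map from $Q^h$ to the homotopy fiber of $H$ is a mod $p$ homology equivalence. This is the fibration of James and Toda \cite{Ja,T1}. To see it for any power $P$ of $p$, note that on each factor $H^*$ sends the divided power $\gamma_w$ to
\[\frac{(wP)!}{(P!)^w\,w!}\,\gamma_{wP},\]
and that the coefficient is prime to $p$. So, modulo $p$, the cohomology of the source is a free module over that of the target with basis $\gamma_0,\ldots,\gamma_{P-1}$. The Eilenberg--Moore spectral sequence now gives the assertion.

\begin{prop}\label{tower}
Let $\E\to J^h$ be a $p$-finite fibration. Suppose it has a section $\sigma$ over $Q^h$ such that $\Gamma(Q^h;\E)$, based at $\sigma$, has exponent $(j,e)$. Then $(\phi^{4ed})^*\E$ has a section over $J^h$.
\end{prop}
\begin{proof}
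Fix $n$ and consider only fibrations whose fibers have no homotopy above degree $n$. We use descending induction on $h$. If $2P^h>n+1$, there are no obstructions and $\E$ itself has a section.

In general, the fiber of $H_*\E\to J^{h+1}$ is equivalent to $\Gamma(Q^h;\E)$. As $J^{h+1}$ is simply connected, the component of $\sigma$ is the fiber of a subfibration $\E'\subset H_*\E$. This fibration is $p$-finite. Its fiber has exponent $(j,e)$ and has no homotopy above degree $n$.

The cells of $Q^{h+1}$ other than the vertex have dimension at least $2P>j$. So the groups which contain the obstructions to a section of $\E'$ over $Q^{h+1}$ are annihilated by $p^e$. Lemmas \ref{cells} and \ref{good}, with $l=dP$, show that $(\phi^{2edP})^*\E'$ satisfies the hypothesis of the proposition over $J^{h+1}$. By induction, $(\phi^{2edP+4ed})^*\E'$ has a section. Since $2edP+4ed\leq4edP$, so does $(\phi^{4edP})^*H_*\E$.

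Pull this section back along $H$. By \eqref{hopf} we obtain a section of
\[H^*(\phi^{4edP})^*H_*\E\simeq(\phi^{4ed})^*H^*H_*\E,\]
and evaluation maps it to a section of $(\phi^{4ed})^*\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{james}]
Let $j,e,l,p_0$ be as in Proposition \ref{lie}, with $p_0>j$. Identify $K$ with $\prod_i\SP^\infty(S^{2d_i})$, and let $\kappa\colon J^0\to K$ be the natural map. It classifies the classes $u_i$, and it intertwines $\phi$ with multiplication by $p$. Let $\B\to K$ be the pullback of $BG_{(p)}\to K_{(p)}$. Its fiberwise $n$-th Postnikov section $\B_n$ is $p$-finite, and the fiber has exponent $(j,e)$.

We claim that there is an integer $c'$, independent of $p$ and $n$, such that $(\phi^{c'})^*\kappa^*\B_n$ satisfies the hypothesis of Proposition \ref{tower} over $J^0$ after at most $c'$ pullbacks; more precisely, that $(\phi^{c''})^*\kappa^*\B_n$ satisfies it for some $c''\leq c'$. For each of the finitely many primes $p<p_0$, choose a power $P>1$ of $p$ with $2P>j$. Proposition \ref{lie}(a) and Lemmas \ref{cells} and \ref{good} show that we can take $c''=2edP$.

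For $p\geq p_0$ choose $P=p$. Then $\dim Q^0<2dp$, so Proposition \ref{lie}(b) and Lemma \ref{cells} give a section over $Q^0$ after pulling back along $\phi^{el}$. The map $\kappa$ takes $Q^0$ to the space $Y$ of Lemma \ref{symmetric}. This map is a mod $p$ homology equivalence, since the cohomology of each of $J_{p-1}(S^{2d_i})$ and $\SP^{p-1}(S^{2d_i})$ is identified with the span of the elementary symmetric functions in $H^*((S^{2d_i})^{p-1};\F_p)$. Thus the spaces of sections over $Q^0$ and over $Y$ agree, and Lemma \ref{symmetric} shows that we can take $c''=el+e$. This proves the claim.

Put $c=c'+4ed$. By Proposition \ref{tower}, $(\phi^c)^*\kappa^*\B_n$ has a section for every $n$. Hence $(\phi^c)^*\kappa^*\B$ has a section over each skeleton of $J^0$. The skeleta are finite and the fiber has finite homotopy groups, so over each skeleton there are only finitely many homotopy classes of sections. We can therefore choose these classes compatibly, and we obtain a section over $J^0$. It gives the required map $J^0\to BG_{(p)}$.
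\end{proof}

The map of Theorem \ref{james} extends over the localization of its source. Composing it with the maps of Proposition \ref{loops} gives the local form of our main result.

\begin{thm}\label{local}
Let $c$ be as in Theorem \ref{james} and $s(p,k,n)$ as in \eqref{defs}. If $\dim X\leq n$ and $x_i\in H^{2d_i}(X;\Z_{(p)})$, there is a map $X\to BG_{(p)}$ which pulls back $y_i$ to $p^{c+s(p,d_i,n)}x_i$ for all $i$. \qed
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Take $C\geq p_0$ large enough that the hypotheses imply $\nu_p(N_i)\geq c+s(p,d_i,n)$ for all $p\leq n$. For these primes, Theorem \ref{local} lifts the map $X\to K_{(p)}$ classifying the $N_ix_i$ to $BG_{(p)}$. For $p>n$ there are no obstructions, by Proposition \ref{lie}(b). The result follows from Lemma \ref{fracture}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thom}]
Let $x\in H^m(M;\Z)$ be Poincar\'e dual to $z$. If $m$ is even, apply Theorem \ref{main}(b) to $SO(m)$, with the Euler class among the generators. We find $T=e^{O(n)}$, independent of $M$ and $x$, such that $Tx$ is the Euler class of an oriented $m$-plane bundle. The zero set of a transverse section represents $Tz$.

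Let $m=2k+1$. For an odd prime $p$, apply Proposition \ref{loops} to the suspension of $x$. This gives a map $M\to\Omega^2S^{2k+3}_{(p)}$, which we compose with the map $\pi$ of Theorem \ref{cmn}(a). Since $\pi$ has degree $p$ on the bottom cell, $p^{1+s(p,k+1,n+1)}x$ is induced by a map to $S^m_{(p)}$. For $p>n$ no multiple is needed. At the prime $2$ we extend over one skeleton at a time. By Lemma \ref{degree} and \eqref{even}, each step requires a bounded power of $2$. Lemma \ref{fracture} now gives $T=e^{O(n)}$ such that $Tx$ is induced by a map $M\to S^m$, and the preimage of a regular value represents $Tz$.

The lower bound follows from Thom's observation \cite{Th} that, for odd $p$, the operation $\beta\mathcal P^1$ vanishes on classes dual to oriented submanifolds. It does not vanish on the fundamental class of $K(\Z,m)$ when $m\geq3$. Let $L$ be a finite $(m+2p-1)$-skeleton of $K(\Z,m)$. If $n\geq2\dim L$, the boundary of a regular neighborhood of $L$ in $\R^{n+1}$ is a closed oriented $n$-manifold which has $L$ as a homotopy retract. Hence $T(m,n)$ is divisible by every odd prime $p$ with $2(m+2p-1)\leq n$, and so $\log T(m,n)\geq n/4-o(n)$.
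\end{proof}

\begin{remark}
\begin{enumerate}[(a)]
\item The only information about $G$ used in Theorems \ref{james} and \ref{main}(b) is Proposition \ref{lie}. Its proof applies to any connected loop space with the homotopy type of a finite complex, so both theorems hold in that generality.
\item Theorem \ref{james} has no integral analogue. For $G=S^3$ and $p$ odd, $\mathcal P^1c_2$ is a nonzero multiple of $c_2^{(p+1)/2}$, whereas in $H^*(\Omega S^5;\F_p)$ we have $\mathcal P^1u=0$ and $u^{(p+1)/2}\neq0$. So the degree of a map $\Omega S^5\to\HP^\infty$ is divisible by every odd prime.
\end{enumerate}
\end{remark}

\begin{remark}
We have not determined the additive constants in Theorem \ref{main}. In particular, the theorem gives the rate of growth in the Feder--Gitler conjecture at odd primes, but not the exact threshold $e(p,n)$. At the prime $2$, the leading coefficient is only shown to lie between $d_i$ and $\lceil3d_i/2\rceil+1$. Theorem \ref{james} loses only a bounded factor at this prime as well, so the gap comes entirely from Proposition \ref{loops}. Any better $2$-primary exponent for an iterated loop space of $S^{2d_i+1}$ would narrow it.
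\end{remark}

\begin{thebibliography}{HMR}
\bibitem[Ad]{Ad} J. F. Adams, \emph{The sphere, considered as an $H$-space mod $p$}, Quart. J. Math. Oxford (2) 12 (1961) 52--60.
\bibitem[Ca]{Ca} H. Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan 7 (1954/55).
\bibitem[Co]{Co} F. R. Cohen, \emph{A course in some aspects of classical homotopy theory}, Lecture Notes in Math. 1286 (1987) 1--92.
\bibitem[CMN]{CMN} F. R. Cohen, J. C. Moore and J. A. Neisendorfer, \emph{The double suspension and exponents of the homotopy groups of spheres}, Ann. of Math. 110 (1979) 549--565.
\bibitem[CS]{CS} G. Cooke and L. Smith, \emph{Mod $p$ decompositions of co $H$-spaces and applications}, Math. Z. 157 (1977) 155--177.
\bibitem[FG]{FG} S. Feder and S. Gitler, \emph{Mappings of quaternionic projective spaces}, Bol. Soc. Mat. Mex. 18 (1973) 33--37.
\bibitem[Gr]{Gr} G. Granja, \emph{Self maps of $\HP^n$ via the unstable Adams spectral sequence}, arXiv:math/0305315.
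\bibitem[GT]{GT} B. Gray and S. Theriault, \emph{An elementary construction of Anick's fibration}, Geom. Topol. 14 (2010) 243--275.
\bibitem[HMR]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland (1975).
\bibitem[Is]{Is} K. Ishiguro, \emph{Unstable Adams operations on classifying spaces}, Math. Proc. Camb. Phil. Soc. 102 (1987) 71--75.
\bibitem[Ja]{Ja} I. M. James, \emph{On the suspension sequence}, Ann. of Math. 65 (1957) 74--107.
\bibitem[Lo]{Lo} J. Long, Ph.D. Thesis, Princeton University (1978).
\bibitem[Ma]{Ma} A. Mathew, \emph{Torsion exponents in stable homotopy and the Hurewicz homomorphism}, Algebr. Geom. Topol. 16 (2016) 1025--1041.
\bibitem[N1]{N1} J. A. Neisendorfer, \emph{$3$-primary exponents}, Math. Proc. Camb. Phil. Soc. 90 (1981) 63--83.
\bibitem[N2]{N2} J. A. Neisendorfer, \emph{Algebraic methods in unstable homotopy theory}, Cambridge University Press (2010).
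\bibitem[O1]{O1} H. \=Oshima, \emph{On the stable James numbers of complex projective spaces}, Osaka J. Math. 11 (1974) 361--366.
\bibitem[O2]{O2} H. \=Oshima, \emph{On stable James numbers of quaternionic projective spaces}, Osaka J. Math. 12 (1975) 209--213.
\bibitem[Ri]{Ri} W. Richter, \emph{The $H$-space squaring map on $\Omega^3S^{4n+1}$ factors through the double suspension}, Proc. Amer. Math. Soc. 123 (1995) 3889--3900.
\bibitem[Ro]{Ro} V. Rozhdestvenskii, \emph{A lower bound in the problem of realization of cycles}, arXiv:2303.10240.
\bibitem[Sc]{Sc} R. L. E. Schwarzenberger, Appendix One in F. Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer (1966).
\bibitem[S1]{S1} P. Selick, \emph{Odd primary torsion in $\pi_k(S^3)$}, Topology 17 (1978) 407--412.
\bibitem[S2]{S2} P. Selick, \emph{$2$-primary exponents for the homotopy groups of spheres}, Topology 23 (1984) 97--99.
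\bibitem[Se]{Se} J.-P. Serre, \emph{Groupes d'homotopie et classes de groupes ab\'eliens}, Ann. of Math. 58 (1953) 258--294.
\bibitem[Th]{Th} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954) 17--86.
\bibitem[T1]{T1} H. Toda, \emph{On the double suspension $E^2$}, J. Inst. Polytech. Osaka City Univ. Ser. A 7 (1956) 103--145.
\bibitem[T2]{T2} H. Toda, \emph{Composition methods in homotopy groups of spheres}, Annals of Mathematics Studies 49, Princeton University Press (1962).
\bibitem[Ve]{Ve} B. B. Venkov, \emph{Cohomology algebras for some classifying spaces}, Dokl. Akad. Nauk SSSR 127 (1959) 943--944.
\end{thebibliography}
\end{document}
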